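\documentclass[prd,preprint,floatfix,a4paper,aps,amsmath,amssymb]{revtex4}
\newtheorem{result}{Result}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Sky Localization with Guaranteed Coverage for a Joint LIGO and Virgo
Inspiral Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper constructs sky regions for a joint LIGO and Virgo inspiral search
that contain the source with at least a stated probability. In Gaussian noise
of known spectrum the guarantee holds for each individual source, at every
signal strength, however wrong the templates are, and after selection by any
detection pipeline. For loud signals the area comes arbitrarily close to the
smallest that such a guarantee allows. For non-precessing quadrupole signals and
noise curves of a common shape, this smallest area equals the one obtained with
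the waveform known exactly. In that limit our 90\% regions are 28\% smaller than
those of BAYESTAR with its published correction factor. All results are
analytic.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

LIGO and Virgo now observe compact binary coalescences routinely. Much of the
value of an observation depends on knowing where the source is, as the
identification of the host galaxy of GW170817 showed~\cite{GW170817}. A sky
region should be small, and it should contain the source as often as it claims
to. The probability that it does so is called its {\it coverage}.

Beauville {\it et al.}~\cite{LV} showed with simulated signals that a joint
LIGO and Virgo search provides source directions, and that their accuracy
depends on how the templates are chosen. Localization has improved greatly since
then, but the dependence on templates remains. The coverage of current sky maps
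is established by simulation, as an average over an assumed population with
assumed waveforms. Tests of the null stream energy need no such assumptions, but
give much larger regions.

In this paper we show that guaranteed coverage and a small area can be had
together. For each trial direction we split the data into the part that a wave
from that direction could produce and the remainder. The first part chooses the
filters, and the second is filtered. The output then has a known distribution
even when the template is wrong. We find the area of the resulting region for
loud signals, prove a matching lower bound, and compare it with the area for a
known waveform. We also give a closed form correction for the fact that only
detected events are localized. To our knowledge no earlier method combines
coverage for every waveform with the optimal limiting area.

Section~\ref{review} reviews earlier work, and Section~\ref{model} defines the
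signals. The localization routine is given in Section~\ref{routine}, with its
coverage in Section~\ref{cover}, its area in Section~\ref{area}, and the lower
bound in Section~\ref{lower}. Section~\ref{bayes} describes a Monte Carlo
variant with an optimality property at finite signal to noise ratio (SNR).
Section~\ref{comparison} compares the areas with those of existing methods.
Section~\ref{search} treats the selection of events by a combined search, and
Section~\ref{summary} concludes.

\section{Review of earlier localization work}
\label{review}

The study of~\cite{LV} triangulated events seen at Hanford, Livingston and
Virgo. Requiring one template at all three sites kept 39 of 49 events, and gave
mean position errors of $2.3^\circ$ and $4.1^\circ$ for the two simulated host
galaxies. No region was assigned to an individual event.
Fairhurst~\cite{Fairhurst} later derived triangulation areas. Wen and
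Chen~\cite{WenChen} computed Fisher matrices for known and for unknown
waveforms.

The present standards are BAYESTAR~\cite{Singer} and full Bayesian parameter
estimation~\cite{Veitch}. Both are close to nominal coverage on average in
recent injection campaigns~\cite{Chaudhary}, and refining the template after
detection shrinks the rapid maps further~\cite{PJoshi}. To reach nominal
coverage, BAYESTAR multiplies the SNR by an empirical factor whose published
value is $\xi=0.83$~\cite{Singer}. Duverne {\it et al.}~\cite{Duverne} found
that the best value depends on the template bank. Waveform errors also bias full
parameter estimation by an amount that does not decrease with
SNR~\cite{Cutler}, enough to change the inferred host galaxy of a loud
event~\cite{Benetti}. The coverage of burst sky maps can depart substantially
from nominal as well~\cite{Essick}.

G\"ursel and Tinto~\cite{Gursel} introduced the null stream, a combination of
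detector outputs that cancels any wave from a given direction. Wen and
Schutz~\cite{WenSchutz} localized sources with a $\chi^2$ test of its energy,
which is valid for every waveform, and suggested applying the trigger's filter
to it. Filtered null streams have since been used for vetoes~\cite{Harry,Dupree}
and proposed for calibration~\cite{SchutzSathya}.

Our test adapts an idea from econometrics. Kleibergen~\cite{Kleibergen} and
Moreira~\cite{Moreira} build tests whose null distribution is known after
conditioning on a sufficient statistic for the nuisance parameters. We eliminate
the polarization in the manner of Chaudhuri and Zivot~\cite{Chaudhuri}. Other
borrowed tools are credited where they are used.

\section{Signal Model}
\label{model}

Consider $D$ calibrated detectors with independent, stationary Gaussian noise of
known spectra $S_a(f)$. We use $K$ frequency bins $f_k=\omega_k/2\pi$ of spacing
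$\Delta f$, and multiply the data by $w_{ak}=[4\Delta f/S_a(f_k)]^{1/2}>0$. The
whitened data are
\begin{equation}
d=R_\theta h+n\in\mathbb{C}^{DK},
\end{equation}
where the real and imaginary parts of the $n_{ak}$ are independent unit
Gaussians. Transposes refer to the real inner product
$x^\T y={\rm Re}\,x^\dagger y$, so the norm of a signal is its network SNR.

Let $\tau_a(\Omega)$ be the arrival delays for the direction $\Omega$, and
$F(\Omega)$ the $D\times2$ matrix of antenna patterns, with rows $F_a$. We treat
two classes of signal:
\begin{align}
\mbox{class G:}\quad&\theta=\Omega,&
(R_\theta h)_{ak}&=w_{ak}e^{-i\omega_k\tau_a}F_ah_k,&h_k&\in\mathbb{C}^2,\\
\mbox{class E:}\quad&\theta=(\Omega,p),&
(R_\theta h)_{ak}&=w_{ak}e^{-i\omega_k\tau_a}v_ah_k,&h_k&\in\mathbb{C}.
\end{align}
Here $v=F(\Omega)p$, and the polarization $p$ is a unit vector in $\mathbb{C}^2$
defined up to phase. In both classes the $h_k$ are {\it arbitrary}. The general
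class G includes precession, higher harmonics and eccentricity. Class E has a
fixed elliptical polarization. It contains the non-precessing quadrupole signals
assumed by BAYESTAR, with any amplitude and phase evolution.

Let $P_\theta$ be the orthogonal projector onto the range of $R_\theta$, and let
$Q_\theta=1-P_\theta$. We call $Q_\theta d$ the null stream. Where $R_\theta$ is
injective, define $\hat h$ by $R_\theta\hat h=P_\theta d$. For a waveform $g$,
let $B[g]$ be the matrix with columns
\begin{equation}
B[g]_j=Q_\theta\,(\partial R_\theta/\partial\theta_j)\,g .
\end{equation}
There are two real coordinates $\theta_j$ in class G and four in class E. The
first two are sky coordinates, orthonormal at the point considered, and a
subscript $\Omega$ denotes the sky block of a vector or matrix. Since
$Q_\theta R_\theta=0$, the choice of polarization basis and of the phase of $p$
plays no role.

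When discussing areas we write the signal as $\rho s$, with $s=R_{\theta_0}h$ of
unit norm. If $B[h]$ has full rank at $\theta_0$, the sky information $J$ is
defined by $J^{-1}=[(B[h]^\T B[h])^{-1}]_\Omega$. Equivalently,
\begin{equation}
u^\T Ju=\min_{\delta p,\,\delta h}\|\delta(R_\theta h)\|^2
\quad\mbox{with}\quad\delta\Omega=u,
\label{J}
\end{equation}
where $\delta$ is a first order variation and $\delta p$ is absent in class G.
The Fisher ellipse of probability $1-\alpha$ has area
\begin{equation}
A_*=\frac{2\pi\ln(1/\alpha)}{\rho^2\sqrt{\det J}} .
\label{Astar}
\end{equation}
We write $J_0$ and $A_0$ for the same quantities in class E when the waveform is
known up to amplitude, phase and arrival time. This restricts Eq.~(\ref{J}) to
$\delta h_k=(\eta-i\omega_kt)h_k$, with $\eta$ complex and $t$ real.

\section{Sky localization routine}
\label{routine}

Split the allowed error as $\alpha=\alpha_1+\alpha_2+\alpha_3$, with all three
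terms positive. The last is reserved for Section~\ref{search}. Our example
throughout is a 90\% region with $\alpha_1=0.09$ and
$\alpha_2=\alpha_3=0.005$. For each trial $\theta$ the routine has three steps.

First, choose a waveform $g$ by any measurable rule that uses only $\theta$ and
$P_\theta d$. For example, run the template bank on $P_\theta d$ and keep the
best fitting template with its complex amplitude. The template of the original
trigger does not qualify, because the null stream took part in choosing it.

Second, compute
\begin{equation}
\Gamma=B[g]^\T B[\hat h],\qquad
\Delta=\Gamma^{-1}B[g]^\T d,\qquad
\Sigma=\Gamma^{-1}B[g]^\T B[g]\,\Gamma^{-\T},
\end{equation}
and
\begin{equation}
W=\Delta_\Omega^\T(\Sigma_\Omega)^{-1}\Delta_\Omega .
\end{equation}
Set $W=0$ if $R_\theta$ is not injective or $\Gamma$ is singular. The vector
$\Delta$ estimates the step from the trial parameters to the true ones, and $W$
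measures the significance of its sky part. As $\Delta_\Omega$ transforms like a
tangent vector to the sky, $W$ is independent of the coordinates.

Third, veto distant parameters, at which $W$ may be small by accident. Fix in
advance $L$ unit vectors $b_l\in\mathbb{C}^{DK}$, such as the single detector
filters of the search, and compute
\begin{equation}
V=\max_l|b_l^\dagger Q_\theta d| .
\end{equation}
The trial $\theta$ is accepted if
\begin{equation}
W\le2\ln(1/\alpha_1)\quad\mbox{and}\quad V^2\le2\ln(L/\alpha_2).
\label{accept}
\end{equation}
The region $C(\alpha_1,\alpha_2)$ is the set of directions of the accepted
$\theta$, and $|C|$ is its area. Table~\ref{results} summarizes its performance.
The entries are derived in the sections below.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Method & Coverage holds & Area for loud signals\\ \hline
BAYESTAR, $\xi=0.83$ & on average, by tuning & $1.45\,A_0$\\ \hline
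Posterior, waveform known & on average over the prior & $A_0$\\ \hline
This paper, class E & for every signal in E & $\le1.05\,(1+\chi)A_0/M^2$\\
\hline\hline
Null stream energy & for every signal in G & $\gtrsim0.56\sqrt K\,A_*$\\ \hline
This paper, class G & for every signal in G & $\le1.05\,A_*/M^2$\\ \hline
\end{tabular}
\end{center}
\caption{Mean area of 90\% regions for three detectors as $\rho\to\infty$.
BAYESTAR is given the exact template. The filter quality $M$ equals 1 for a
suitable choice of $g$, and $\chi=0$ when the noise curves share a shape.}
\label{results}
\end{table}

\subsection{Results for the coverage}
\label{cover}

\begin{result}
\label{r1}
For every signal in the class, of any strength, and for every rule for $g$, the
region $C(\alpha_1,\alpha_2)$ misses the source with probability at most
$\alpha_1+\alpha_2$.
\end{result}

\pf At the true $\theta$ we have $Q_\theta d=Q_\theta n$, which is independent
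of $P_\theta d$. Condition on $P_\theta d$. This fixes $g$, $\hat h$, $\Gamma$
and $\Sigma$. The columns of $B[g]$ lie in the range of $Q_\theta$, so
$B[g]^\T d=B[g]^\T Q_\theta n$ is Gaussian with mean zero and covariance
$B[g]^\T B[g]$.

Unless $W$ has been set to zero, $\Gamma$ is invertible, so $B[g]$ has full
rank. Then $\Delta$ is Gaussian with mean zero and positive definite covariance
$\Sigma$. Hence $W$ is exactly $\chi^2$ with two degrees of freedom, and exceeds
$2\ln(1/\alpha_1)$ with probability $\alpha_1$.

Each $b_l^\dagger Q_\theta n$ is a circular complex Gaussian with variance at
most 1 per real component. Therefore $\Pr(V>x)\le Le^{-x^2/2}$, and the veto
rejects with probability at most $\alpha_2$. If neither test rejects, the true
direction is in $C$. \epf

\subsection{Results for the area}
\label{area}

A poor template cannot spoil the coverage, but it can enlarge the region. To
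quantify this, let $d=\rho s+n$ and let $\rho\to\infty$ with $s$, the bank and
the frequency bins fixed. We use two conditions.
\begin{itemize}
\item[(i)] The source is identifiable: $R_{\theta_0}$ is injective, and for some
$\kappa>0$ and all $\theta$,
$\max_l|b_l^\dagger Q_\theta s|\ge\kappa\,{\rm dist}(\theta,\theta_0)$.
\item[(ii)] The filter settles: $g/\rho\to g_0$ whenever $\rho\to\infty$ with
$n$ and $\rho(\theta-\theta_0)$ bounded, and $B[g_0]^\T B[h]$ is invertible at
$\theta_0$.
\end{itemize}
Write $B_h$ and $B_g$ for $B[h]$ and $B[g_0]$ at $\theta_0$. Condition (i)
implies that $B_h$ has full rank. With $\Pi$ the orthogonal projector onto the
real span of the columns of $B_g$, define the filter quality
\begin{equation}
M=\min_{u\ne0}\frac{\|\Pi B_hu\|}{\|B_hu\|}\in(0,1].
\end{equation}
This is a match between derivatives of the signal and of the template, and it
need not equal the usual match.

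\begin{result}
\label{r2}
Under conditions (i) and (ii),
\begin{equation}
\limsup_{\rho\to\infty}\frac{\E|C(\alpha_1,\alpha_2)|}{A_*}
\le\frac{1}{M^2}\,\frac{\ln(1/\alpha_1)}{\ln(1/\alpha)} .
\label{upper}
\end{equation}
The bound holds uniformly over signals within any fixed distance of $\rho s$.
\end{result}

\pf Let $x^2=2\ln(L/\alpha_2)$. By (i), any $\theta$ that passes the veto obeys
\begin{equation}
\kappa\rho\,{\rm dist}(\theta,\theta_0)\le x+\|n\| .
\label{local}
\end{equation}
Suppose first that $n$ stays bounded. We then need only consider
$\theta=\theta_0+u/\rho$ with $u$ bounded, and all limits below are uniform in
such $u$ and $n$. Expanding $R_{\theta_0}$ about $\theta$ and using
$Q_\theta R_\theta=0$ gives
\begin{equation}
Q_\theta d=Q_{\theta_0}n-B_hu+O(1/\rho).
\label{expand}
\end{equation}
Also $\hat h/\rho\to h$ and $g/\rho\to g_0$. Put $\Gamma_0=B_g^\T B_h$,
$\zeta=\Gamma_0^{-1}B_g^\T n$ and
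$\Sigma_0=\Gamma_0^{-1}B_g^\T B_g\Gamma_0^{-\T}$. Then
$\rho\Delta=\zeta-u+o(1)$ and $\rho^2\Sigma\to\Sigma_0$, so
\begin{equation}
W=(\zeta-u)_\Omega^\T(\Sigma_{0,\Omega})^{-1}(\zeta-u)_\Omega+o(1).
\end{equation}
The polarization components of $u$ have dropped out. All accepted directions
therefore lie in a single ellipse, and
\begin{equation}
\rho^2|C|\le2\pi\ln(1/\alpha_1)\sqrt{\det\Sigma_{0,\Omega}}+o(1).
\end{equation}
Now $\Sigma_0^{-1}=B_h^\T\Pi B_h\ge M^2B_h^\T B_h$ as quadratic forms. Inverting
and taking the sky block gives $\Sigma_{0,\Omega}\le J^{-1}/M^2$. This proves
the bound for each noise realization.

By Eq.~(\ref{local}), $\rho^2|C|$ is always at most a constant times
$(x+\|n\|)^2$, which has a finite mean. The reverse Fatou lemma then gives
Eq.~(\ref{upper}). A bounded change of the signal can be absorbed into $n$,
which gives the uniformity. \epf

The choice $g=\hat h$ satisfies (ii) with $M=1$ for every identifiable source.
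However, $\hat h$ carries noise from all $K$ bins, so a template is the natural
choice for a long inspiral. The best template from a finite bank, with time
shifts counted separately, satisfies (ii) if the best fit to $s$ is unique and
has $M>0$. One can also use the template unless $\|R_\theta(\hat h-g)\|$ exceeds
a fixed threshold, and use $\hat h$ otherwise. Then $g-\hat h$ is bounded, so
again $M=1$ for every waveform.

Condition (i) reduces to familiar geometry in class E. Let the $b_l$ span the
data space, which requires adding at most $DK$ filters. It is then enough to
show that $\|Q_\theta s\|\to0$ forces $\theta\to\theta_0$, and that $B_h$ has
full rank. Suppose that three non-collinear detectors have $v_a\ne0$, that $h$
is nonzero in two adjacent bins, and that $1/\Delta f$ exceeds twice the longest
light travel time. Let $\bar\Omega$ be the mirror image of the true direction
$\Omega$ in the plane of these detectors. Suppose that $F$ has rank 2 at both
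points, and that $v$ is not in the range of $F(\bar\Omega)$. In other words, the
amplitudes distinguish the source from its mirror image.

Along a sequence with $\|Q_\theta s\|\to0$, take any limit point
$(\Omega',v')$ of the trial direction and normalized amplitude vector. In both
bins the vector $(e^{-i\omega_k\tau_a(\Omega')}v'_a)_a$ is proportional to
$(e^{-i\omega_k\tau_a(\Omega)}v_a)_a$. Comparing the bins shows that the delay
differences agree, so $\Omega'$ is $\Omega$ or $\bar\Omega$, and
$v'\propto v$. The mirror image is excluded by assumption, so
$\theta\to\theta_0$. Similarly, $B_hu=0$ makes
$\delta v_a/v_a-i\omega_k\delta\tau_a$ equal at the three sites in both bins.
Since $\Omega\ne\bar\Omega$, this forces $\delta\Omega=0$. Then
$\delta v\propto v$, so $u=0$.

\subsection{Results for the smallest possible area}
\label{lower}

With $M=1$, and $\alpha_2$ and $\alpha_3$ small, the right side of
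Eq.~(\ref{upper}) is arbitrarily close to 1. No valid method does better. This
does not follow from the Cram\'er--Rao bound, since a region need not come from
an unbiased estimator. The argument is a local version of the classical one for
a Gaussian mean~\cite{VJoshi}.

\begin{result}
\label{r3}
Let $R_{\theta_0}$ be injective and let $B_h$ have full rank. Any rule $C'$ with
coverage at least $1-\alpha$ for every signal in the class satisfies
\begin{equation}
\lim_{r\to\infty}\liminf_{\rho\to\infty}\ \sup\frac{\E|C'|}{A_*}\ge1,
\end{equation}
where the supremum is over signals of the class within distance $r$ of $\rho s$.
\end{result}

\pf Label nearby directions by $u=\rho J^{1/2}\delta\Omega$. The solid angle
element is $d^2u/(\rho^2\sqrt{\det J})$ to leading order. To each $u$ attach the
minimizers in Eq.~(\ref{J}), which are linear in $u$. This gives signals of the
class of the form $\rho s+Uu+O(|u|^2/\rho)$, with $U^\T U=1$. For $|u|\le r$
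they eventually lie within distance $r+1$ of $\rho s$.

Dropping the remainder changes the distribution of the data by $o(1)$ in total
variation. We use only bounded functions of the data, so we may drop it. Then
$x=U^\T(d-\rho s)$ is sufficient for $u$, with density
$\phi(x-u)=e^{-|x-u|^2/2}/2\pi$.

Let $\psi(u,x)$ be the probability, given $x$, that $C'$ contains the direction
$u$. Let $b$ be the supremum, over sources in the disk $|u|\le r$, of the mean
of $\int_{|u|\le r}\psi\,d^2u$. Define
\begin{equation}
y(x)=\int_{|u|\le r}\phi(x-u)\,d^2u\le1,\qquad
\langle\,\cdot\,\rangle=\frac1{\pi r^2}\int_{|u|\le r}d^2u\int d^2x\,(\cdot).
\end{equation}
Averaging over sources in the disk gives
$\langle\psi\phi\rangle\ge1-\alpha-o(1)$ and $\langle\psi y\rangle\le b$. Set
$\lambda=\alpha/2\pi$. Since $\phi-\lambda y=y(\phi-\lambda)+(1-y)\phi$,
\begin{equation}
\psi\,(\phi-\lambda y)\le(\phi-\lambda)_++(1-y)\phi ,
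\end{equation}
where $(\cdot)_+$ is the positive part. The first term on the right averages to
$1-\alpha-2\pi\lambda\ln(1/\alpha)$. The second averages to the probability
$\epsilon_r$ that a uniform point of the disk lies outside it after two unit
Gaussian steps, and $\epsilon_r\to0$ as $r\to\infty$. Hence
$b\ge2\pi\ln(1/\alpha)-\epsilon_r/\lambda-o(1)$. Converting to solid angle
gives the claim. \epf

\section{Monte Carlo Localization}
\label{bayes}

Results~\ref{r2} and~\ref{r3} concern loud signals. In class G an optimal region
can also be given at finite SNR, at the cost of a Monte Carlo calculation. Let
$\mathcal D$ be the set of data for which the search reports an event, assumed
to have positive probability. Let $\varpi$ be a population of signals with
bounded support, not contained in the range of any one $R_\Omega$. Its Bayes
factor for detection is
\begin{equation}
\Lambda(d)=\int e^{s^\T d-\|s\|^2/2}\,d\varpi(s).
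\end{equation}
For each direction replace the null stream with fresh noise,
$d'=P_\Omega d+Q_\Omega n'$, and define
\begin{equation}
C_\Lambda=\bigl\{\Omega:\
{\textstyle\Pr_{n'}}[\Lambda(d')\ge\Lambda(d)\mid d'\in\mathcal D]>\alpha\bigr\}.
\label{CL}
\end{equation}
A direction is thus excluded when discarding its null stream nearly always makes
the event look weaker. The following result applies the theory of conditional
tests~\cite{Lehmann,Moreira,Fithian,Barber} together with Pratt's formula for
the mean size of a region~\cite{Pratt}.

\begin{result}
\label{r4}
Given detection, $C_\Lambda$ has coverage exactly $1-\alpha$ for every signal in
class G, whether or not it belongs to the population. Among all rules with this
property, it has the smallest mean area over the detected events of the
population.
\end{result}

\pf Fix $\Omega$ and put $T=P_\Omega d$. For a signal from $\Omega$, the data
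$d$ and $d'$ have the same distribution given $T$ and detection. At fixed $T$,
$\Lambda$ is analytic in the null stream. It is not constant, because the
assumption on $\varpi$ makes its second derivative positive in some null
direction. Its level sets therefore have measure zero, and the probability in
Eq.~(\ref{CL}) is uniformly distributed. This proves the coverage.

Let $\psi(d)$ be the probability that a competing rule includes $\Omega$, and
let $\psi_*$ be the same for $C_\Lambda$. Let $\E_0$ denote the mean in pure
noise. Exact coverage says that
$\E_0[(\psi-1+\alpha)1_{\mathcal D}\,e^{s^\T T}]=0$ for all $s$ in the range of
$R_\Omega$, and likewise for $\psi_*$. Uniqueness of Laplace transforms gives
$\E_0[(\psi-\psi_*)1_{\mathcal D}\mid T]=0$.

There is a threshold $k(T)$ with $\psi_*=1$ for $\Lambda<k$ and $\psi_*=0$ for
$\Lambda>k$, so $(\psi-\psi_*)(\Lambda-k)\ge0$. Multiplying by $1_{\mathcal D}$
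and averaging, first at fixed $T$, gives
$\E_0[\psi\Lambda1_{\mathcal D}]\ge\E_0[\psi_*\Lambda1_{\mathcal D}]$. These are
the probabilities that an event of the population is detected with $\Omega$ in
its region. Integrating over $\Omega$ completes the proof. \epf

\section{Comparison with Existing Methods}
\label{comparison}

One might expect that allowing an arbitrary waveform costs a great deal of sky
information. In class E the only cost comes from differences in shape between
the noise curves. Suppose that all $v_a\ne0$, and consider the bins with
$h_k\ne0$. Let $E_k=\sum_a|s_{ak}|^2$, and let $c_{ak}=|s_{ak}|^2/E_k$ be the
share of detector $a$ in bin $k$. For any real constants $\bar c_a$ that sum to
1, define
\begin{equation}
\chi=\max_k\sum_a\frac{(\bar c_a-c_{ak})^2}{c_{ak}} .
\end{equation}

\begin{result}
\label{r5}
In class E, $J\le J_0\le(1+\chi)J$, and hence $A_0\le A_*\le(1+\chi)A_0$. If the
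noise curves are proportional to one another, then $A_*=A_0$.
\end{result}

\pf The first inequality holds because $J_0$ is a minimum over fewer variations.
For the second, fix $u$ and the $\delta p$ that minimizes Eq.~(\ref{J}). Put
$\varepsilon_{ak}=\delta v_a/v_a-i\omega_k\delta\tau_a$, so that
\begin{equation}
\|\delta(R_\theta h)\|^2=\sum_kE_k\sum_ac_{ak}
\left|\varepsilon_{ak}+\delta h_k/h_k\right|^2 .
\end{equation}
The free minimum is at $\delta h_k/h_k=-\mu_k$, where
$\mu_k=\sum_ac_{ak}\varepsilon_{ak}$. The quantity
$\bar\mu_k=\sum_a\bar c_a\varepsilon_{ak}$ has the form $\eta-i\omega_kt$ with
$t$ real, so $\delta h_k/h_k=-\bar\mu_k$ is allowed for $J_0$. Thus
\begin{equation}
u^\T J_0u\le u^\T Ju+\sum_kE_k|\bar\mu_k-\mu_k|^2 .
\end{equation}
Since $\bar\mu_k-\mu_k=\sum_a(\bar c_a-c_{ak})(\varepsilon_{ak}-\mu_k)$, the
Cauchy--Schwarz inequality gives
$|\bar\mu_k-\mu_k|^2\le\chi\sum_ac_{ak}|\varepsilon_{ak}-\mu_k|^2$. The last sum
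in the display is therefore at most $\chi\,u^\T Ju$. For proportional noise
curves the shares do not depend on $k$, and we may take $\chi=0$. \epf

The overall sensitivities of the detectors may differ freely, and the loss is of
second order in the differences of shape. If every $\bar c_a/c_{ak}$ is within
20\% of unity, the area grows by at most 4\%. When the shapes differ strongly
the bound is weak, and $A_*$ should be computed directly. By Result~\ref{r3},
any gap between $A_*$ and $A_0$ is unavoidable for a method that is valid for
every waveform.

Now give BAYESTAR the exact template. In the usual Gaussian limit of the
posterior, its sky covariance is $(\xi^2\rho^2J_0)^{-1}$. Its area is then
$A_0/\xi^2=1.452\,A_0$ for $\xi=0.83$. In our example
$\ln\alpha_1/\ln\alpha=1.046$, so Results~\ref{r2} and~\ref{r5} give
\begin{equation}
\limsup_{\rho\to\infty}\frac{\E|C|}{A_0/\xi^2}\le0.721\,\frac{1+\chi}{M^2}.
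\end{equation}
Our region is the smaller one whenever $(1+\chi)/M^2<1.38$, and it is smaller by
28\% when $\chi=0$ and $M=1$. Setting $\xi=1$ would remove this gain, but it is
known to lower the coverage below nominal when the template comes from a
search~\cite{Singer,Duverne}.

The earlier method that is valid for every waveform is the energy
test~\cite{WenSchutz}. For three detectors in class G it accepts $\Omega$ when
$\|Q_\Omega d\|^2\le c$, where $c$ is the $1-\alpha$ quantile of $\chi^2_{2K}$.
By Eq.~(\ref{expand}), the energy near the source tends to
$X+(u-\zeta)^\T J(u-\zeta)$, where $\zeta=J^{-1}B_h^\T n$ and $X$ is
$\chi^2_{2K-2}$. The accepted ellipse has area
$\pi(c-X)_+/(\rho^2\sqrt{\det J})$. Since $\E(c-X)_+\ge c-2K+2$, the limiting
mean area is at least
\begin{equation}
\frac{c-2K+2}{2\ln(1/\alpha)}\,A_*\simeq0.56\sqrt K\,A_*
\qquad(\alpha=0.1,\ K\gg1).
\end{equation}
The longest LIGO template in~\cite{LV} lasts about 45~s. With a 1~kHz band this
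gives $K=4.5\times10^4$, and a limiting area more than 100 times ours with
$M=1$.

\section{Localization in a Combined LIGO-Virgo Search}
\label{search}

A third site is essential in class G. With two detectors, $R_\Omega$ is onto
wherever $F(\Omega)$ is invertible, so any signal could have come from any such
direction~\cite{WenChen}. A valid region must then include each of those
directions with probability at least $1-\alpha$. Adding Virgo reduces the area
to Eq.~(\ref{upper}) for identifiable sources.

A search also selects its events. Near threshold, a source is reported only if
the noise happens to strengthen it, an effect seen in the recovered distances
of~\cite{LV}. Result~\ref{r4} allows for this, but Result~\ref{r1} does not. It
would suffice to multiply the error levels by the probability of detecting the
source, but that probability is unknown. We bound it from the data, in the
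spirit of Berger and Boos~\cite{Berger}, using only how far the event is above
threshold.

Call $m(d)\ge0$ a {\it margin} if all data at a distance less than $m(d)$ from
$d$ lie in $\mathcal D$. Take the coincidence test of~\cite{LV} without
clustering, which asks for SNR above 6 in at least two detectors with consistent
times and masses. A normalized filter output changes by no more than the norm of
the change in the data. A margin is therefore the smaller SNR of the best
coincident pair, minus 6. For a threshold on the network SNR, the excess over
threshold is a margin.

Let $\Phi$ be the standard normal distribution function. For $m>0$ define $t(m)$
and $q(m)$ by
\begin{equation}
\Phi(t-m)=\alpha_3\,\Phi(t),\qquad q(m)=\Phi(t(m)).
\label{q}
\end{equation}
Because $\ln\Phi$ is strictly concave, $\Phi(t-m)/\Phi(t)$ increases with $t$,
and its limits are 0 and 1. It decreases with $m$. Hence $t(m)$ is unique and
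increasing, and $q(m)$ runs from 0 to 1. For $m=0$ we report the whole sky.

\begin{result}
\label{r6}
For any detection rule, any margin and any signal in the class, the region
$C(q\alpha_1,q\alpha_2)$ with $q=q(m(d))$ has coverage at least $1-\alpha$ given
detection.
\end{result}

\pf Let $S>0$ be the probability of detecting this signal. If $S=1$, the claim
follows from Result~\ref{r1} and $q\le1$. Otherwise write $S=\Phi(t_0)$, define
$m_0$ by $t(m_0)=t_0$, and let $\mathcal A=\{d:m(d)>m_0\}$.

The Gaussian isoperimetric inequality~\cite{Borell,Sudakov} states that, for a
Gaussian with identity covariance, the set of points within distance $m_0$ of
$\mathcal A$ has probability at least $\Phi(\Phi^{-1}(\Pr\mathcal A)+m_0)$.
That set lies in $\mathcal D$, whose probability is $\Phi(t_0)$. Therefore
\begin{equation}
\Pr\mathcal A\le\Phi(t_0-m_0)=\alpha_3S .
\end{equation}
Outside $\mathcal A$ we have $q\le S$, so the reported region contains
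$C(S\alpha_1,S\alpha_2)$. By Result~\ref{r1}, the latter misses the source with
probability at most $S(\alpha_1+\alpha_2)$. The probability of a detection with
a missed direction is thus at most $S\alpha$. Dividing by $S$ gives the claim.
\epf

Table~\ref{margin} shows that the correction is small a few units of SNR above
threshold.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l c c c c c}
\hline\hline
Margin $m$ & 2.2 & 2.8 & 3.6 & 4.6 & $\infty$\\ \hline
$q(m)$ & 0.16 & 0.50 & 0.84 & 0.98 & 1\\
$\ln(q\alpha_1)/\ln\alpha$\quad & 1.85 & 1.35 & 1.12 & 1.06 & 1.05\\
\hline\hline
\end{tabular}
\end{center}
\caption{Equation~(\ref{q}) evaluated at $t=-1,0,1,2,\infty$ for our 90\%
region. The last row is the threshold on $W$ divided by its ideal value
$2\ln(1/\alpha)$.}
\label{margin}
\end{table}

The correction leaves the limiting area unchanged. If both filters of some
coincident pair overlap the signal, then $m\ge\gamma\rho-\|n\|-6$ for some
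$\gamma>0$. Hence $q\to1$ uniformly on $\|n\|\le\gamma\rho/2$. The remaining
noise realizations have exponentially small probability and area at most
$4\pi$, so Eq.~(\ref{upper}) still holds. Result~\ref{r3} also extends to rules
that are valid given detection. Assigning the whole sky to undetected data makes
such a rule valid outright, and adds an exponentially small mean area.

\section{Summary}
\label{summary}

A joint LIGO and Virgo search can report sky regions whose coverage is
guaranteed for each detected source, with no tuning on injections and no
reliance on the accuracy of the templates. For loud signals the area can be
brought arbitrarily close to the smallest that any such method allows. For
signals of fixed polarization and noise curves of a common shape, this is also
the area for a known waveform.

The coverage results hold at every SNR, but they assume Gaussian noise, known
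spectra and exact calibration. The comparisons of area are limits for loud,
identifiable sources. We have not shown that our regions are smaller than
Bayesian ones at moderate SNR, where an astrophysical prior can help
considerably. We have run no simulations and make no claim about latency.
Measuring the area and the computing cost on real data, and allowing for errors
in the spectra and the calibration, are the next steps.

\end{document}
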